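# Sharp pathwise rates for the hard-spheres Kac process on all time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the hard-spheres Kac process in dimension $d\ge3$ approximates the Boltzmann equation in the energy-weighted Wasserstein distance. After an initial layer, the maximal error over a time window of length $T$ has exact order $N^{-1/d}+\min\{1,\sqrt{\log(2+T)/N}\}$. The upper bound holds from time zero when the initial data have a moment of order $k>3d/(d-1)$. This threshold is sharp, and we find the optimal rate for every smaller $k>2$. We also prove that the Boltzmann flow is Lipschitz in this distance, with a constant that decays exponentially in time.

## 1. Introduction

### 1.1 Setting

Fix $d\ge3$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $w_q(v)=\langle v\rangle^q$. For a signed measure $\xi$ on $\mathbb R^d$, put $\xi(f)=\int f\,d\xi$ and $\Lambda_q(\xi)=|\xi|(w_q)$. Let $\mathcal S$ be the set of probability measures with $\mu(v)=0$ and $\mu(|v|^2)=1$. Let $\mathcal S_N\subset\mathcal S$ consist of the empirical measures of $N\ge2$ points, and let $\gamma\in\mathcal S$ be the Maxwellian.

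Let $d\sigma$ be the uniform probability on $S^{d-1}$, and set
$$v',v_*'=\tfrac12\big(v+v_*\pm|v-v_*|\sigma\big),\qquad \Delta f=f(v')+f(v_*')-f(v)-f(v_*),$$
$$Q(\mu,\nu)(f)=\int|v-v_*|\,\Delta f\,d\sigma\,\mu(dv)\nu(dv_*),\qquad d\pi_\mu=|v-v_*|\,d\sigma\,\mu(dv)\mu(dv_*).$$
Write $Q(\mu)=Q(\mu,\mu)$. Let $\phi_t\mu$ be the energy-conserving solution of the Boltzmann equation $\partial_t\mu_t=Q(\mu_t)$ started from $\mu\in\mathcal S$. The Kac process $(\mu^N_t)$ is the Markov chain on $\mathcal S_N$ with generator
$$\mathcal GF(\mu)=N\int\Big[F\big(\mu+\tfrac1N(\delta_{v'}+\delta_{v_*'}-\delta_v-\delta_{v_*})\big)-F(\mu)\Big]d\pi_\mu .$$
Its jump rate is at most $2N$. As in [N, H], we use the metric
$$W(\mu,\nu)=\sup\{(\mu-\nu)(f):\ f/w_2\text{ is bounded by }1\text{ and }1\text{-Lipschitz}\}\le\Lambda_2(\mu-\nu)\le4 .$$

### 1.2 Previous results

Sznitman [S] proved propagation of chaos for hard spheres. Mischler and Mouhot [MM] made it uniform in time, with rate $(\log N)^{-r}$. The best estimates in $W$ that I know of are the following, for initial data with $\Lambda_k\le a$.

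* **Bounded times.** Norris [N] obtained the bound $C(W(\mu_0^N,\mu_0)+N^{-1/d})$ in probability, for $k>8$, with $C$ depending on the time horizon. For $k>2$ he obtained some positive power of $1/N$. He showed that $3d/(d-1)$ is the moment threshold for independent samples. He left open whether the rate $N^{-1/d}$ for the dynamics needs any condition beyond $k>2$.
* **Long times.** Heydecker [H, Theorems 1.1 and 1.2] proved that, for some $\zeta>0$ and a non-explicit large $k=k(\epsilon,d)$,
$$\sup_{t\ge0}\|W(\mu_t^N,\phi_t\mu_0)\|_{L^2(\mathbb P)}\le Ca\big(N^{\epsilon-1/d}+W(\mu^N_0,\mu_0)^\zeta\big).$$
 With $\sup_{t\le T}$ inside an $L^p$ norm, his rate is $(1+T)^{1/p}N^{\epsilon-p'/(2d)}$, where $p\ge2$ and $p'=p/(p-1)$. He also proved that $\phi_t$ is Hölder continuous uniformly in $t$, and that macroscopic deviations take longer than any power of $N$.

Results for related kernels in the quadratic Wasserstein distance also lose a factor $N^\epsilon$. See Cortez and Fontbona [CF] for Maxwell molecules, uniformly in time, and Liu, Xu and Zhang [LXZ] for hard potentials and hard spheres on bounded intervals.

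### 1.3 New results

Put $k_*=3d/(d-1)$ and
$$r_k(N)=\begin{cases}N^{-1/d},&k>k_*,\\ N^{-1/d}\log N,&k=k_*,\\ N^{-(k-2)/(k+d)},&2<k<k_*.\end{cases}$$
Initial data are deterministic; random data are handled by conditioning. A moment bound $\Lambda_k\le a$ on $\mathcal S$ forces $a\ge2$.

**Theorem 1.** Let $k>2$ and $n\ge1$. There are $\lambda=\lambda(d)>0$ and $C=C(d,k,n)$ with the following property. Let $\mu^N_0\in\mathcal S_N$ and $\mu_0\in\mathcal S$ satisfy $\Lambda_k(\mu_0^N),\Lambda_k(\mu_0)\le a$, and fix $s\ge0$. With probability at least $1-N^{-n}$, for all $t\ge0$ simultaneously,
$$W(\mu^N_t,\phi_t\mu_0)\le C\left[e^{-\lambda t}\Big((\log a)\,W(\mu_0^N,\mu_0)+a\,r_k(N)\Big)+N^{-1/d}+\sqrt{\frac{\log(2+|t-s|)}N}\right].$$

Since $W\le4$, it follows that for $k>k_*$, $1\le p<\infty$ and all $s,T\ge0$,
$$\Big\|\sup_{s\le t\le s+T}W(\mu^N_t,\phi_t\mu_0)\Big\|_{L^p(\mathbb P)}\le Ca\Big(N^{-1/d}+e^{-\lambda s}W(\mu_0^N,\mu_0)\Big)+C\sqrt{\frac{\log(2+T)}N}.$$
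Compared with [H], the loss $N^\epsilon$ is removed, $\zeta=1$, the moment condition is explicit, and there is no loss for $p>2$. The rate $N^{-1/d}$ holds pathwise up to time $\exp(N^{1-2/d})$. On bounded intervals in $d=3$, the condition $k>8$ of [N] becomes $k>9/2$.

**Theorem 2.** Let $k>2$. If $\mu,\nu\in\mathcal S$ and $\Lambda_k(\mu),\Lambda_k(\nu)\le a$, then
$$W(\phi_t\mu,\phi_t\nu)\le C(d,k)\,(\log a)\,e^{-\lambda t}\,W(\mu,\nu)\qquad(t\ge0).$$

**Theorem 3 (lower bounds).** There are $c,C,x_0>0$, depending only on $d$ in (a) and (b), such that:

(a) $W(\nu,\gamma)\ge cN^{-1/d}$ for every $\nu\in\mathcal S_N$.

(b) For every initial state, all $s,T\ge0$, and $N^{-1/2}\le x\le x_0$,
$$\mathbb P\Big(\sup_{s\le t\le s+T}W(\mu^N_t,\gamma)\le x\Big)\le\exp\big(-\tfrac14\lfloor T\rfloor e^{-CNx^2}\big).$$

(c) For $k>2$ and all large $N$, there are $\mu\in\mathcal S_N$ with $\Lambda_k(\mu)\le C(d,k)$, and $t\in(0,1]$, such that
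$$W(\nu,\phi_t\mu)\ge c(d,k)\,N^{-(k-2)/(k+d)}\quad\text{for every }\nu\in\mathcal S_N .$$

Thus $r_k(N)$ is optimal for every $k\ne k_*$, and the rate $N^{-1/d}$ fails for $k<k_*$. I do not know whether a logarithmic correction is needed at $k=k_*$.

**Corollary 4.** (i) Let $1\le p<\infty$. For arbitrary $\mu^N_0\in\mathcal S_N$ and $\mu_0\in\mathcal S$, all $s\ge C\log N$ and all $T\ge0$,
$$\Big\|\sup_{s\le t\le s+T}W(\mu^N_t,\phi_t\mu_0)\Big\|_{L^p(\mathbb P)}\asymp N^{-1/d}+\min\Big\{1,\sqrt{\tfrac{\log(2+T)}N}\Big\},$$
with constants depending only on $d,p$.

(ii) Suppose $\Lambda_k(\mu_0^N),\Lambda_k(\mu_0)\le a$ for fixed $k>2$ and $a$, and $W(\mu_0^N,\mu_0)\to0$. For small fixed $\epsilon>0$, let $\tau_\epsilon$ be the first time at which $W(\mu_t^N,\phi_t\mu_0)>\epsilon$. Then $\mathbb P(e^{c\epsilon^2N}\le\tau_\epsilon\le e^{C\epsilon^2N})\to1$.

### 1.4 Method and credit

Theorem 2 reduces Theorem 1 to an estimate on unit time intervals. There we subtract a stochastic convolution that is damped at the collision rate of each velocity scale. This damping yields the sharp moment threshold. A Lyapunov function for Gaussian tails then gives access to exponentially long times.

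Several ingredients adapt known ideas.

* The duality with the linearised equation is from [N], and restarting along the limit flow is used in [H].
* The weight in Lemma 6(a) is a dual form of the uniqueness argument of Mischler and Wennberg [MW].
* Passing from an $L^2$ gap to polynomial weights follows ideas of Mouhot [M], Guo [G], and Gualdani, Mischler and Mouhot [GMM].
* The dyadic decomposition is standard; see [FG, N].
* Lemma 10 is a particle analogue of the Gaussian tail bounds of Bobylev [B] and of Gamba, Panferov and Villani [GPV].

## 2. Preliminaries

Constants $c,C$ may change from line to line. They never depend on $N$, $a$, time or the initial state. We quote four results.

**(K1)** [LM1, LM2] The flow $\phi_t$ is well defined on $\mathcal S$, and $\Lambda_2(\phi_t\mu-\gamma)\le Ce^{-ct}$ uniformly over $\mu\in\mathcal S$.

**(K2)** [LM1; N, Proposition 3.1; H, Section 2] For $q\ge k\ge2$,
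$$\Lambda_q(\phi_t\mu)\le C(1+t^{k-q})\Lambda_k(\mu),\qquad\mathbb E\Lambda_q(\mu_t^N)\le C(1+t^{k-q})\Lambda_k(\mu^N_0).$$
Also $\mathbb E\sup_{t\le2}\Lambda_q(\mu^N_t)\le C\Lambda_q(\mu^N_0)$.

**(K3)** (Spectral gap; see [BM].) Let $\Pi$ be the orthogonal projection in $L^2(\gamma)$ onto the span of $1,v,|v|^2$. The operator $L_\gamma$ defined below is symmetric, and $\gamma(fL_\gamma f)\le-\lambda_0\|f-\Pi f\|^2_{L^2(\gamma)}$ for some $\lambda_0>0$ and all $f$ of polynomial growth.

**(K4)** (Freedman's inequality [F], in continuous time.) Let $X$ be a martingale from $0$, with jumps bounded by $b$ and predictable quadratic variation at most $V$. Then $\mathbb P(\sup X>\sqrt{2Vz}+bz)\le e^{-z}$.

**Collision geometry.** With $E=|v|^2$ and $E_*=|v_*|^2$, we have
$$|v'|^2,\ |v_*'|^2=\tfrac12(E+E_*)(1\pm\alpha\,\sigma\cdot\omega)\tag{2.1}$$
for some $\alpha\in[0,1]$ and unit vector $\omega$ depending on $v,v_*$. Call a collision *balanced* if $|\sigma\cdot\omega|\le1/4$. This has probability $p_0=p_0(d)>0$, and each outgoing particle then has between $3/8$ and $5/8$ of the energy. Since $d\ge3$, the variable $\sigma\cdot\omega$ has a bounded density.

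For $q>2$ and $\mu\in\mathcal S_N$ we have the Povzner inequalities
$$\int(\Delta w_q)_+d\pi_\mu\le C\Lambda_q,\qquad\int|\Delta w_q|\,d\pi_\mu\le C\Lambda_{q+1},\qquad\int\Delta w_q\,d\pi_\mu\le C-c\Lambda_{q+1}.\tag{2.2}$$
To see them, put $\varrho^2=\langle v\rangle^2+\langle v_*\rangle^2$. The sum $w_q(v')+w_q(v_*')$ is at most $\varrho^q$, and at most $(5/8)^{q/2-1}\varrho^q$ in a balanced collision. For $|v|\ge|v_*|$ we have $\varrho^q-\langle v\rangle^q\le C\langle v\rangle^{q-2}\langle v_*\rangle^2$. Now integrate, using $\int|v-v_*|\mu(dv_*)\ge|v|$.

We also use the elementary bound
$$\int_0^1\min\{t^{-1},a\,t^{\min(k,3)-3}\}\,dt\le C_k\log a\qquad(k>2,\ a\ge2).\tag{2.3}$$

**Norms and operators.** Set
$$|f|_q=\sup\frac{|f|}{w_q},\qquad[f]_q=\sup_{0<|u-v|\le1}\frac{|f(u)-f(v)|}{|u-v|\,w_q(v)},\qquad\|f\|_q=\max(|f|_q,[f]_q),$$
and $\|\xi\|_q^*=\sup\{\xi(f):\|f\|_q\le1\}$. Then $W(\mu,\nu)\asymp\|\mu-\nu\|_2^*$.

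Define $L_\rho f(v)=2\int|v-v_*|\Delta f\,d\sigma\,\rho(dv_*)$, so that $2Q(\rho,\xi)(f)=\xi(L_\rho f)$. Split $L_\rho=K_\rho-\kappa_\rho$, where
$$\kappa_\rho(v)=2\int|v-v_*|\rho(dv_*),\qquad K_\rho f(v)=2\int|v-v_*|\big(f(v')+f(v_*')-f(v_*)\big)d\sigma\,\rho(dv_*).$$
Let $K^+_\rho$ be $K_\rho$ with $+f(v_*)$ in place of $-f(v_*)$.

The maps $v\mapsto v'$ and $v\mapsto v_*'$ are $1$-Lipschitz. Hence, if $\|f\|_q\le1$ and $0<|u-v|\le1$,
$$|L_\rho f(v)|+\frac{|L_\rho f(u)-L_\rho f(v)|}{|u-v|}\le C\big(\Lambda_0(\rho)\,w_{q+1}(v)+\Lambda_{q+1}(\rho)\big).\tag{2.4}$$

## 3. The linearised equation

Let $q\in\{2,3\}$, and let $(\rho_s)_{s_0\le s\le t}$ be a measurable family of nonnegative measures with $\Lambda_2(\rho_s)\le2$. Consider signed measures satisfying
$$\xi_s=\xi_{s_0}+\int_{s_0}^s\big(2Q(\rho_u,\xi_u)+\zeta_u\big)du.\tag{3.1}$$
We assume that $\Lambda_q(\rho_s)$ and $\Lambda_q(\xi_s)$ are bounded, and that $\Lambda_{q+1}(\rho_s)$, $\Lambda_{q+1}(\xi_s)$ and $\Lambda_q(\zeta_s)$ are integrable. We drop the subscript $\rho_s$ from the operators.

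**Lemma 5.** Let $0<h_s\le Cw_q$ be absolutely continuous in $s$, with $-\partial_sh_s\ge(K^+-\kappa)h_s$. Suppose that for $|u-v|\le1$,
$$2\int\big(h_s(u)+h_s(v_*)+h_s(u')+h_s(u_*')\big)d\sigma\,\rho_s(dv_*)\le Dh_s(v),\tag{3.2}$$
where $u',u_*'$ are the outcomes of the collision $(u,v_*,\sigma)$. Suppose $|f|\le h_t$, and $|f(u)-f(v)|\le|u-v|h_t(v)$ for $|u-v|\le1$.

Then $-\partial_sf_s=Lf_s$, $f_t=f$ has a solution with
$$|f_s|\le h_s,\qquad|f_s(u)-f_s(v)|\le(1+D(t-s))\,|u-v|\,h_s(v)\quad(|u-v|\le1).$$
Moreover, $\xi_t(f)=\xi_{s_0}(f_{s_0})+\int_{s_0}^t\zeta_s(f_s)\,ds$.

*Proof.* Set $f^0=0$, and solve $-\partial_sf^{j+1}=-\kappa f^{j+1}+Kf^j$ with $f^{j+1}_t=f$. Define $F^j$ in the same way from $K^+$ and $|f|$. By induction, $|f^{j+1}-f^j|\le F^{j+1}-F^j$ and $F^j\le h$. So $f^j$ converges pointwise, dominated by $h$, to a solution.

Put $H_s=(1+D(t-s))h_s$, so that $-\partial_sH\ge(K^+-\kappa)H+Dh$. Suppose $f^j$ satisfies the difference bound. Then $\delta_s=f_s^{j+1}(u)-f_s^{j+1}(v)$ satisfies
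$$|-\partial_s\delta_s+\kappa(v)\delta_s|\le|u-v|\big(K^+H_s(v)+Dh_s(v)\big).$$
The first term accounts for the change in the outgoing velocities, and the second for the change in the factor $|v-v_*|$. Scalar comparison gives $|\delta_s|\le|u-v|H_s(v)$, which completes the induction.

For the last identity, apply the product rule to $\xi_s(f_s1_{|v|\le R})$ and let $R\to\infty$. The moment assumptions justify dominated convergence. ∎

**Lemma 6.** (a) Suppose $s_0=0$, $t\le1$ and $\Lambda_3(\rho_s)\le B/s$. Put $I=1+\int_0^t\Lambda_3(\rho_s)ds$. Then
$$\|\xi_t\|_2^*\le C_B\,I\Big(\|\xi_0\|_2^*+\int_0^t\|\zeta_s\|_2^*\,ds\Big).$$

(b) Suppose $q=3$, $\rho_s\in\mathcal S$, $\Lambda_4(\rho_s)\le B$ and $\zeta=0$. Then Lemma 5 applies with $h_s=e^{C_B(t-s)}w_3$. If $t-1\ge s_0$, then also $\|\xi_t\|_3^*\le C_B\|\xi_{t-1}\|_2^*$.

*Proof.* (a) Energy conservation gives $(K^+-\kappa)w_2\le8w_2+4\Lambda_3(\rho_s)$. Also $(K^+-\kappa)1=2\kappa\le8w_2$. Therefore
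$$h_s=(w_2+\ell_s)\exp\Big(8\int_s^t(1+\ell_u)du\Big),\qquad\ell_s=4\int_s^t\Lambda_3(\rho_u)du,$$
is a supersolution. It satisfies (3.2) with an absolute constant. Since $\int_0^t\ell_s\,ds=4\int_0^tu\Lambda_3(\rho_u)du\le4B$, we have $h_s\le C_BIw_2$. Apply Lemma 5.

(b) For $\theta\in[0,1]$ put $g(r)=r/(1+\theta r)$ and $\psi_\theta(r)=r^2g(r)$. Write $r=\langle v\rangle$, $r_*=\langle v_*\rangle$ and $\varrho^2=r^2+r_*^2$. In a balanced collision, $\langle v'\rangle,\langle v_*'\rangle\le4\varrho/5$. Since $g$ is increasing and concave,
$$\int\big(\psi_\theta(\langle v'\rangle)+\psi_\theta(\langle v_*'\rangle)\big)d\sigma\le\psi_\theta(\varrho)-\frac{p_0}5\varrho^3g'(\varrho)\le\psi_\theta(r)+5rr_*^3-\frac{p_0}5\frac{r^3}{(1+\theta r)^2}.$$
The last step uses $\psi_\theta'(x)\le3x^2$ and $\varrho-r\le r_*^2/\varrho$. We also have $|v-v_*|\le rr_*$, $\kappa\ge2(r-1)$ and $r^2\le2\psi_\theta(r)$. So, for some $c\in(0,1]$,
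$$(K^+-\kappa)\psi_\theta\le C_B\psi_\theta-\frac{c\,r^4}{(1+\theta r)^2}=C_B\psi_\theta+c\,\partial_\theta\psi_\theta.\tag{3.3}$$
Condition (3.2) holds for these weights, because $\psi_\theta(br)\le b^3\psi_\theta(r)$ for $b\ge1$, and each velocity in (3.2) has $\langle\cdot\rangle\le3rr_*$.

Taking $\theta=0$ proves the first claim. For the second, use $h_s=e^{C_B(t-s)}\psi_{c(t-s)}(\langle v\rangle)$ on $[t-1,t]$. It satisfies $h_t=w_3$ and $h_{t-1}\le C_Bw_2$. ∎

## 4. Proof of Theorem 2

**Lemma 7.** $[K_\gamma f]_4\le C|f|_3$.

*Proof.* The term containing $f(v_*)$ is clearly Lipschitz. The other two terms are equal, by the symmetry $\sigma\mapsto-\sigma$.

The point $u=v'$ is uniform on the sphere $(u-v)\cdot(u-v_*)=0$. Its law is $c_d|v-v_*|^{2-d}\delta\big((u-v)\cdot(u-v_*)\big)du$. Integrating over $v_*$ gives Carleman's representation:
$$\int|v-v_*|f(v')\,d\sigma\,\gamma(dv_*)=\int G(v,u)f(u)\,du,\qquad G(v,u)=c\,r^{-1}e^{-db^2/2}J(r,\ell).$$
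Here $u-v=r\omega$ with $|\omega|=1$, $b=u\cdot\omega$, $\ell=|u-b\omega|\le|v|$, and
$$J(r,\ell)=\int_{\mathbb R^{d-1}}(r^2+|z|^2)^{(3-d)/2}e^{-d|z+\ell e_1|^2/2}dz.$$

Since $d\ge3$, we have $J+|\partial_\ell J|+r|\partial_rJ|\le Cr^{3-d}$. For fixed $u$, we have $|\nabla_vr|=1$, $|\nabla_vb|=\ell/r$ and $|\nabla_v\ell|\le|b|/r$ almost everywhere. Hence $|\nabla_vG|\le C\langle v\rangle r^{1-d}e^{-b^2}$.

Now use $du=r^{d-1}dr\,d\omega$, $b=v\cdot\omega+r$ and $\langle u\rangle\le\langle v\rangle+|b|$. They give $\int|\nabla_vG|\,w_3(u)\,du\le Cw_4(v)$. Integrating along a segment in $v$ proves the lemma. ∎

**Lemma 8.** There are $\epsilon,\lambda>0$, depending only on $d$, with the following property. Suppose $\rho_s\in\mathcal S$ and $\Lambda_4(\rho_s-\gamma)\le\epsilon$ on $[s_0,t]$. If $\|f\|_3\le1$, the solution provided by Lemmas 5 and 6(b) satisfies $\|f_s-\Pi f_s\|_3\le Ce^{-\lambda(t-s)}$.

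*Proof.* Here $K=K_\gamma$ and $\kappa=\kappa_\gamma\asymp\langle v\rangle$. Put $g_\tau=(1-\Pi)f_{t-\tau}$. Since $L_\rho\Pi=0$ and $\Pi L_\gamma=0$,
$$\partial_\tau g=L_\gamma g+e_\tau,\qquad e_\tau=(1-\Pi)L_{\rho_{t-\tau}-\gamma}\,g_\tau .$$
By (2.4), $\|e_\tau\|_4\le C\epsilon\|g_\tau\|_3$.

Let $X_0,X_1,X_2$ be the suprema over $0\le\tau\le t-s_0$ of $e^{\lambda\tau}\|g_\tau\|_{L^2(\gamma)}$, $e^{\lambda\tau}|g_\tau|_3$ and $e^{\lambda\tau}[g_\tau]_3$. They are finite by Lemma 5. Put $X=X_1+X_2$. For $\lambda\le\lambda_0/2$, (K3) gives
$$X_0\le C(1+\epsilon X).\tag{4.1}$$

By (3.3) with $\theta=0$, there are $R_0$ and $\eta\in(0,1/4)$ such that $K^+w_3\le(1-2\eta)\kappa w_3$ for $|v|\ge R_0$. For $|v|\le R_0$, compare $Kg(v)$ with its average over a ball of radius $\delta$. The symmetries of $\pi_\gamma$ give $\gamma(|Kg|)\le3\gamma(\kappa|g|)$. With Lemma 7, this yields $|Kg(v)|\le C\delta|g|_3+C_\delta\|g\|_{L^2(\gamma)}$. Fixing $\delta$ small, we obtain, for all $v$,
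$$|Kg|\le\kappa w_3\big((1-2\eta)|g|_3+C\|g\|_{L^2(\gamma)}\big).$$
Insert this in
$$g_\tau=e^{-\kappa\tau}g_0+\int_0^\tau e^{-\kappa(\tau-u)}(Kg_u+e_u)\,du .$$
If $\lambda\le\eta\inf\kappa$, then $\kappa/(\kappa-\lambda)\le1/(1-\eta)$, and so
$$X_1\le\frac{1-2\eta}{1-\eta}X_1+C(1+X_0+\epsilon X).\tag{4.2}$$

Finally, for $|u-v|\le1$, Lemma 7 gives
$$\big|(\partial_\tau+\kappa(v))(g(u)-g(v))\big|\le C|u-v|\,w_4(v)\big(|g|_3+\epsilon\|g\|_3\big).$$
Integrating and using $w_4\le C\kappa w_3$, we get
$$X_2\le C(1+X_1+\epsilon X).\tag{4.3}$$
Together, (4.1)–(4.3) give $X\le C(1+\epsilon X)$. So $X\le C$ when $\epsilon$ is small. ∎

*Proof of Theorem 2.* The difference $\xi_t=\phi_t\mu-\phi_t\nu$ solves (3.1) with $\rho_t=(\phi_t\mu+\phi_t\nu)/2$ and $\zeta=0$. By (K1), (K2) and the inequality $\Lambda_4^2\le\Lambda_2\Lambda_6$, there is $t_1=t_1(d)\ge2$ such that $\Lambda_4(\rho_s-\gamma)\le\epsilon$ for all $s\ge t_1$.

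Apply Lemma 6(a) on successive unit intervals up to time $t_1$. By (K2) and (2.3), $I\le C\log a$ on the first interval, and $I\le C$ on the others. Together with Lemma 6(b), this gives
$$\sup_{t\le t_1}\|\xi_t\|_2^*+\|\xi_{t_1}\|_3^*\le C(\log a)\|\xi_0\|_2^* .$$
The measure $\xi_{t_1}$ annihilates $1,v,|v|^2$. So for $t\ge t_1$ and $\|f\|_3\le1$, Lemma 8 gives
$$\xi_t(f)=\xi_{t_1}(f_{t_1}-\Pi f_{t_1})\le Ce^{-\lambda(t-t_1)}\|\xi_{t_1}\|_3^* .$$
Since $\|\cdot\|_2^*\le\|\cdot\|_3^*$, the theorem follows. ∎

## 5. Velocity tails of the particle system

In this section $N$ is large and the initial state is arbitrary.

**Lemma 9.** Let $2<k\le5$, $n\ge1$, $\Lambda_k(\mu_0^N)\le a$ and $t_0=N^{-9/(10k)}$. Write $\Lambda_q(t)=\Lambda_q(\mu^N_t)$. With probability at least $1-CN^{-n}$, we have $\Lambda_k(t)\le Ca$ on $[0,2]$, and
$$\Lambda_{k+4}(t)\le Cat^{-4},\qquad\Lambda_3(t)\le Ct^{-1},\qquad\Lambda_{10}(t)\le Ct^{-8}\qquad(2t_0\le t\le2).$$

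*Proof. Step 1: times up to $t_0$.* A collision multiplies $\Lambda_k$ by at most $b_0=2^{k/2}$. Let $S_t$ be the sum of the positive jumps of $\log_{b_0}\Lambda_k$ up to time $t$. These jumps are at most $1$, and by (2.2) the compensator of $S$ grows at rate at most $C$. Hence $\mathbb Ee^{\theta S_t}\le\exp(Cte^\theta)$ for $\theta\ge0$.

Taking $e^\theta=1/t_0$ gives $\mathbb P(S_{t_0}>m)\le Ct_0^m$. For a large fixed $m$, we conclude that $\sup_{t\le t_0}\Lambda_k(t)\le Ca$ with probability at least $1-CN^{-n}$.

*Step 2: the fastest particle.* Let $T_*$ be the first time $t\ge t_0$ at which some particle has $\langle v\rangle>N^{1/200}/t$. By (K2), $\mathbb E\sup_{[u,2u]}\Lambda_m\le C_mu^{2-m}$ for $u\le2$. So the probability of such a particle during $[u,2u]$ is at most $C_mu^2N^{1-m/200}$. Summing over $u=2^it_0$, with $m$ large, gives $\mathbb P(T_*\le2)\le CN^{-n}$.

*Step 3: barriers.* Let $(q,j)$ be one of $(k,k)$, $(k+4,k)$, $(3,2)$, $(10,2)$. For $t\in[t_0,2]$ put
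$$m=q-j,\qquad\tau=t-t_0,\qquad Y_t=\tau^m\Lambda_q(t),\qquad\theta=N^{1/40}.$$
Before $T_*$, every possible jump of $Y$ has size at most $CN^{q/200-1}t^{-j}\le CN^{-1/20}$. Use $e^x-1\le x+x^2$ for $|x|\le1$, together with (2.2). The drift of $e^{\theta Y}$ is then at most $\theta e^{\theta Y}\Gamma$, where
$$\Gamma=m\tau^{m-1}\Lambda_q+\tau^m(C-c\Lambda_{q+1}).$$

If $m=0$, then $\Gamma\le C-cY$. If $m\ge1$, splitting according to whether $\tau\langle v\rangle\ge(m+1)/c$ gives
$$(m+1)\tau^{m-1}w_q\le c\tau^mw_{q+1}+C\tau^{-1}w_j,$$
and so $\Gamma\le\tau^{-1}(C\Lambda_j-Y)$.

In each case there is therefore a level $b\ge Y_{t_0}$ above which the drift is nonpositive, with $b=Ca$ if $j=k$ and $b=C$ if $j=2$. For $(k,k)$ we work on the event of Step 1. For $(k+4,k)$ we also stop if $\Lambda_k$ exceeds the bound obtained in the case $(k,k)$.

Below level $b$, the drift of $e^{\theta(Y-b)}$ is at most $N^C$, because every particle has $|v|^2\le N$. By optional stopping, the stopped process exceeds $b+1$ with probability at most $N^Ce^{-\theta}$. Finally, $\tau\ge t/2$ when $t\ge2t_0$. ∎

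For exponentially long times we need a much smaller failure probability.

**Lemma 10.** Let $t\ge N$ and $z\ge N^{-2/3}$. With probability at least $1-e^{-cNz}$,
$$\mu^N_u\big(w_21_{|v|\ge R}\big)\le C\big(e^{-cR^2}+z\big)\qquad\text{for all }u\in[t,t+1]\text{ and }R\ge0 .$$

*Proof.* Let $H\ge10$ be a constant to be chosen, and put $\beta=1/(2H)$ and $b_j=2^{1-j}$. Choose $J$ with $b_J\in[N^{-9/10},2N^{-9/10})$. Write $E=|v|^2$, and for $\mu\in\mathcal S_N$ define
$$\Phi_j=\mu\big((E-jH)_+\big),\qquad F_j=\Phi_j-b_j,\qquad F=\max_{0\le j\le J}F_j,$$
$$V_j=e^{\beta NF_j},\qquad V=\sum_{j=0}^JV_j .$$
We claim that
$$\mathcal GV\le-V+e^{N^{1/4}}.\tag{5.1}$$

For a given $j$, put $r=jH$ and $\Delta_j=\Delta(|\cdot|^2-r)_+$. Then $\mathcal GV_j=NV_j\int(e^{\beta\Delta_j}-1)d\pi_\mu$. By energy conservation and subadditivity of $E\mapsto E\wedge r$,
$$\Delta_j\le(E\wedge r+E_*\wedge r-r)_+\le r.\tag{5.2}$$
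In particular $\mathcal GV_j\le4N^2V_j$. This proves (5.1) when $F<N^{-3/4}$.

Now assume $F\ge N^{-3/4}$. Call $j$ *active* if $F_j\ge F-b_J/4$. An active index has $F_j>0$, and hence $j\ge2$. Fix one. Until $H$ is chosen, constants do not depend on $H$.

*Tail bounds.* Let $g_i=\mu(E>iH)$. For $1\le i\le j$,
$$Hg_i\le\Phi_{i-1}-\Phi_j\le b_{i-1}-b_j+b_J/4\le b_{i-1}.\tag{5.3}$$
Next,
$$D:=\mu\Big(|v|\min\big\{1,(E-r)_+/H\big\}\Big)\ge\frac{\sqrt r\,b_j}{4H}.\tag{5.4}$$
Indeed, $D\ge\sqrt r(\Phi_j-\Phi_{j+1})/H$, and $\Phi_j-\Phi_{j+1}\ge b_j/4$ when $j<J$. If $j=J$ and this last inequality fails, then $\Phi_{J+1}\ge F\ge N^{-3/4}$. In that case,
$$D\ge\frac1N\sum_{|v_i|^2>r+H}|v_i|\ge(\Phi_{J+1}/N)^{1/2}\ge N^{-7/8},$$
which implies (5.4) for large $N$.

*Loss.* Consider balanced collisions with $E>r$ and $E_*\le2$. If both outgoing energies are at most $r$, then $\Delta_j=-(E-r)$. Otherwise one exceeds $r$ and the other exceeds $3r/5$, so $\Delta_j\le2-3r/5\le-H$. Also $\mu(E_*\le2)\ge1/2$ and $|v-v_*|\ge|v|/2$. These collisions therefore contribute at most $-cD$ to $\int(e^{\beta\Delta_j}-1)d\pi_\mu$.

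We now bound the positive part of the integrand. By symmetry we may assume $E\ge E_*$, so that $|v-v_*|\le2|v|$.

*Gain when $E>r$.* Here $\Delta_j\le E_*\wedge r$. By (5.3), and since $e^{1/2}<2$,
$$\mu\big(e^{\beta(E_*\wedge r)}-1\big)\le2\beta+\sum_{i=1}^jg_ie^{(i+1)/2}\le C/H .$$
By (5.3) and (5.4), $\mu(|v|1_{E>r})\le D+\sqrt{2r}\,g_j\le CD$. The contribution is at most $CD/H$.

*Gain when $E\le r$.* Here $|v-v_*|\le2\sqrt r$ and $\Delta_j\le y:=(E+E_*-r)_+$.

If $E_*\le H$, then $y\le E_*$, and $y>0$ requires $E>r-H$. These collisions contribute at most $C\sqrt r\,g_{j-1}\beta\le CD/H$.

Otherwise $E\in(iH,(i+1)H]$ and $E_*\in(lH,(l+1)H]$, with $1\le i,l<j$. Only $m=i+l+2-j\ge1$ matters, and then $y\le mH$. By (2.1), $\Delta_j>0$ requires $|\sigma\cdot\omega|>1-2y/r$, which has probability at most $Cm/j$. There are at most $j$ pairs $(i,l)$ for each $m$. By (5.3), the contribution is at most
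$$C\sqrt r\sum_{m\ge1}j\cdot\frac{2^{-j-m}}{H^2}\cdot\frac mj\,e^{m/2}\le C\frac{\sqrt r\,b_j}{H^2}\le\frac{CD}H .$$

*Conclusion.* Fix $H$ so large that the loss dominates. Then (5.4) gives $\mathcal GV_j\le-cN^{1/10}V_j$ for active $j$. For inactive $j$, we have $\mathcal GV_j\le4N^2e^{-\beta N^{1/10}/4}V$. The largest $V_j$ has an active index and is at least $V/(J+1)$. Since $J=O(\log N)$, summing gives $\mathcal GV\le-V$. This proves (5.1).

As $V\le(J+1)e^{\beta N}$, (5.1) implies $\mathbb EV(\mu^N_t)\le2e^{N^{1/4}}$ for $t\ge N$. Optional stopping then gives
$$\mathbb P\Big(\sup_{[t,t+1]}F>z\Big)\le3e^{N^{1/4}-\beta Nz}\le e^{-\beta Nz/2}.$$
If $F\le z$, then $\Phi_j\le b_j+2z$ for every $j\ge0$, using monotonicity for $j>J$. The lemma follows from $E1_{E\ge2r}\le2(E-r)_+$. ∎

## 6. The estimate on a unit time interval

The letters $R,U$ now range over $\{1,2,4,\dots\}$. Let $B_R=(-R,R]^d$, $A_1=B_1$, and $A_R=B_R\setminus B_{R/2}$ for $R\ge2$. Define the truncated moments
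$$\Lambda_q^U(\mu)=\mu\big(w_2\,(\langle v\rangle\wedge U)^{q-2}\big).$$

**Proposition 11.** Fix $k>2$, $A\ge2$, $B\ge1$, $U$ and $y\ge0$. Put
$$\varepsilon_R=A^{1-1/d}R^{3-k+k/d}N^{-1/d}+R^{2-k/2}\sqrt{Ay/N},\qquad\varepsilon=AU^{2-k}+\sum_{R\le U}\varepsilon_R .$$
For any initial state, the following implication holds with probability at least $1-Ce^{-y}$. If
$$\Lambda_k^U(\mu^N_t)+t^4\Lambda^U_{k+4}(\mu^N_t)\le A\quad\text{and}\quad t\Lambda_3^U(\mu^N_t)\le B\qquad\text{for all }t\le1,\tag{6.1}$$
then every $\mu\in\mathcal S$ with $\Lambda_k(\mu)\le A$ satisfies
$$\sup_{t\le1}W(\mu^N_t,\phi_t\mu)\le C(d,k,B)(\log A)^2\big(W(\mu^N_0,\mu)+\varepsilon\big).$$

*Proof. Step 1: collision rates.* Put $m_R(t)=AR^{-k}(1+Rt)^{-4}$. Let $\mathcal C_R$ be the set of collisions in which at least one of the four velocities has $\langle\cdot\rangle\ge R/2$. In such a collision, $\max(\langle v\rangle,\langle v_*\rangle)\ge R/4$. So as long as (6.1) holds, for $R\le U$,
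$$\mu^N_t\big(w_21_{\langle v\rangle\ge R/4}\big)\le CR^2m_R(t),\qquad\pi_{\mu_t^N}(\mathcal C_R)\le CRm_R(t).\tag{6.2}$$
Since $m_R(u)\le(1+R(t-u))^4m_R(t)$ for $u\le t$, we also have
$$\int_0^tRe^{-R(t-u)}m_R(u)\,du\le Cm_R(t).\tag{6.3}$$

*Step 2: damped noise.* Let $M_t=\mu^N_t-\mu^N_0-\int_0^tQ(\mu^N_u)du$, which is a measure-valued martingale. Define
$$Z^R_t=1_{A_R}\int_0^te^{-R(t-u)}dM_u .$$
Integration by parts gives
$$Z_t^R=1_{A_R}\Big[\mu_t^N-e^{-Rt}\mu^N_0-\int_0^te^{-R(t-u)}\big(R\mu^N_u+Q(\mu_u^N)\big)du\Big].$$
Under (6.1), we deduce from (6.2) and (6.3) that
$$\Lambda_0(Z^R_t)\le Cm_R(t).\tag{6.4}$$

For $l\ge0$, let $\mathcal P_{R,l}$ be the partition of $A_R$ into dyadic cubes of side $2^{-l}$. It has $P\asymp(2^lR)^d$ elements. Let $\chi$ equal $\pm1$ on each cube and $0$ outside $A_R$. Let $t_i=i/R$ with $1\le i\le R$, and consider the martingale
$$X_t=\int_0^te^{-R(t_i-u)}dM_u(\chi),\qquad t\le t_i,$$
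stopped when (6.1) first fails. Its jumps are at most $4/N$. By (6.2) and (6.3), its predictable quadratic variation is at most $Cm_R(t_i)/N$.

Apply (K4) with $z=2P+y$, and take a union bound over $\chi,i,l,R$. The total failure probability is at most $\sum_{R,l}R\,2^Pe^{-2P-y}\le Ce^{-y}$. From now on we work outside this exceptional event and assume (6.1).

For $t\in[t_i-1/R,t_i]$ we have $Z_t^R(\chi)=e^{R(t_i-t)}X_t$. Write $m=m_R(t)$. Combine the bound from (K4) with (6.4), using $\min(m,\sqrt{mx}+x)\le2\sqrt{mx}$. For all $t\le1$, $R\le U$ and $l\ge0$, we obtain
$$\sum_{S\in\mathcal P_{R,l}}|Z^R_t(S)|\le C\min\Big\{m,\sqrt{m\big((2^lR)^d+y\big)/N}\Big\}.$$

Let $\varphi$ be bounded by $1$, and $1$-Lipschitz on each cube of $\mathcal P_{R,0}$. Telescoping its averages over the partitions gives
$$|Z_t^R(\varphi)|\le C\sum_{l\ge0}2^{-l}\min\Big\{m,\sqrt{m\big((2^lR)^d+y\big)/N}\Big\}\le C\Big(Rm^{1-1/d}N^{-1/d}+\sqrt{my/N}\Big).$$
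For the last inequality, split the sum at $(2^lR)^d=mN$ and use $d>2$. Therefore
$$|Z^R_t(\varphi)|\le CR^{-2}(1+Rt)^{-2}\varepsilon_R.\tag{6.5}$$
In particular, $Z=\sum_{R\le U}Z^R$ satisfies $\|Z_t\|_2^*\le C\varepsilon$.

*Step 3: pathwise comparison.* Put
$$\nu_t=1_{B_U}\mu^N_t,\qquad\rho_t=\tfrac12(\nu_t+\phi_t\mu),\qquad\xi_t=\nu_t-\phi_t\mu-Z_t .$$
Since $dZ^R=1_{A_R}dM-RZ^Rdt$, the martingale terms cancel. Thus $\xi$ solves (3.1) with
$$\zeta_t=\sum_{R\le U}\big(2Q(\rho_t,Z^R_t)+RZ_t^R\big)+\big(1_{B_U}Q(\mu^N_t)-Q(\nu_t)\big).$$

By (6.1) and (K2), $\Lambda_3(\rho_t)\le C\min\{t^{-1},At^{\min(k,3)-3}\}$. When $k<3$, this uses $x^3\le t^{k-3}(x^k+t^4x^{k+4})$. Hence Lemma 6(a) applies, with $I\le C\log A$ by (2.3).

By (2.4) and (6.5), the time integral of the $\|\cdot\|_2^*$ norm of the sum in $\zeta_t$ is at most
$$C\sum_{R\le U}\varepsilon_R\int_0^1\frac{R^3+\Lambda_3(\rho_t)}{R^2(1+Rt)^2}\,dt\le C\varepsilon\log A .$$

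For the remaining term, let $|f|\le w_2$. Then
$$\big(1_{B_U}Q(\mu^N_t)-Q(\nu_t)\big)(f)=\int\big[\Delta(f1_{B_U})-1_{v,v_*\in B_U}\Delta f\big]\,d\pi_{\mu^N_t}.$$
The bracket is $O(U^2)$ and vanishes outside $\mathcal C_U$. So this term has norm at most $CU^3m_U(t)$, whose integral is at most $CAU^{2-k}$.

Finally, $\Lambda_2(\mu_t^N-\nu_t)\le CAU^{2-k}$ by (6.2). Lemma 6(a) now gives the result. ∎

## 7. Proof of Theorem 1

Since $k_*<5$, we may assume $k\le5$. Since $W\le4$, we may assume $N$ is large. As $n$ is arbitrary, a failure probability $CN^{-n}$ is enough.

**The first interval.** We show that, with probability at least $1-CN^{-n}$,
$$\sup_{t\le1}W(\mu^N_t,\phi_t\mu^N_0)\le Ca\,r_k(N).\tag{7.1}$$
This is trivial if $a>N^{1/d}$. Otherwise choose $U$ with $1\le U(aN)^{-1/(k+d)}<2$. Then $U^k\le32N^{5/6}$, so $1/U\ge2t_0$, with $t_0$ as in Lemma 9.

On the event of Lemma 9, condition (6.1) holds with $A=Ca$ and $B=C$. This is immediate for $t\ge1/U$. For $t\le1/U$, use $t^4\Lambda^U_{k+4}\le\Lambda_k$ and $t\Lambda_3^U\le2$.

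Apply Proposition 11 with $y=n\log N$. We have
$$\varepsilon\le Ca\Big[U^{2-k}+(aN)^{-1/d}\sum_{R\le U}R^{3-k+k/d}+(aN)^{-1/2}(\log N)^{3/2}\max(1,U^{2-k/2})\Big].$$
The exponent $3-k+k/d$ has the sign of $k_*-k$. Since $aN\asymp U^{k+d}$,
$$(aN)^{-1/d}U^{3-k+k/d}\asymp U^{2-k},\qquad(aN)^{-1/2}U^{2-k/2}\asymp U^{2-k-d/2}.$$
It follows that $\varepsilon\le Ca^{1-\alpha}r_k(N)$, where $\alpha=\min\{1/d,(k-2)/(k+d)\}$. The factor $a^{-\alpha}$ absorbs $(\log A)^2$, which proves (7.1).

**Later intervals.** Let $K_0$ be a large constant. For integers $j\ge1$, put
$$y_j=K_0\big(\log N+\log(2+|j-s|)\big),\qquad x_j=N^{-1/d}+\sqrt{y_j/N}.$$
We claim that, with probability at least $1-CN^{-n}$, for every $j\ge1$ there is $\hat\mu_j\in\mathcal S$ such that
$$\Lambda_6(\hat\mu_j)\le C,\qquad\sup_{u\le1}W(\mu^N_{j+u},\phi_u\hat\mu_j)\le Cx_j.\tag{7.2}$$

If $x_j>1$, take $\hat\mu_j=\gamma$. Otherwise choose $U$ with $1\le Ux_j^{1/4}<2$. We first check that, outside a small event,
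$$\sup_{u\le1}\Lambda^U_{10}(\mu^N_{j+u})\le C.\tag{7.3}$$

* For $j\le N$, apply Lemma 9 from time $j-1$, with $n+1$ in place of $n$. The failure probability is at most $CN^{-n-1}$.
* For $j>N$, apply Lemma 10 with $z=x_j^2\ge N^{-2/3}$. It gives $\Lambda_{10}^U\le C(1+zU^8)\le C$, with failure probability at most $e^{-cy_j}$.

Assume (7.3), and let $\nu=(1-x_j)1_{B_U}\mu_j^N$. The positive measure $\mu^N_j-\nu$ has mass at least $x_j$, and $\Lambda_2(\mu_j^N-\nu)\le Cx_j$. Let $\zeta$ be the multiple of an isotropic Gaussian that has the same mass, momentum and energy as $\mu_j^N-\nu$. Its energy per unit mass is bounded, so $\Lambda_6(\zeta)\le Cx_j$. Hence $\hat\mu_j=\nu+\zeta$ belongs to $\mathcal S$, with $\Lambda_6(\hat\mu_j)\le C$ and $W(\mu^N_j,\hat\mu_j)\le Cx_j$.

Apply Proposition 11 from time $j$, with $k=6$, $y=y_j$ and constant $A,B$. Both sums over $R$ are bounded, so $\varepsilon\le Cx_j$. This gives (7.2). For $K_0$ large, the failure probabilities sum to at most $CN^{-n}+C\sum_je^{-cy_j}\le CN^{-n}$.

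**Summation.** Let $t\in[j,j+1]$ with $j\ge1$. By the triangle inequality,
$$W(\mu^N_t,\phi_t\mu_0^N)\le W(\mu_t^N,\phi_{t-j}\hat\mu_j)+\sum_{i=2}^jW(\phi_{t-i}\hat\mu_i,\phi_{t-i}\phi_1\hat\mu_{i-1})+W(\phi_{t-1}\hat\mu_1,\phi_{t-1}\phi_1\mu^N_0).$$
The measures $\hat\mu_i$, $\phi_1\hat\mu_{i-1}$ and $\phi_1\mu_0^N$ all have $\Lambda_6\le C$. By (7.1) and (7.2),
$$W(\hat\mu_i,\phi_1\hat\mu_{i-1})\le C(x_i+x_{i-1}),\qquad W(\hat\mu_1,\phi_1\mu_0^N)\le C\big(x_1+a\,r_k(N)\big).$$
Theorem 2 therefore gives
$$W(\mu^N_t,\phi_t\mu_0^N)\le Ce^{-\lambda t}a\,r_k(N)+C\sum_{i=1}^je^{-\lambda(j-i)}x_i .$$
Since $x_i\le x_j+C\sqrt{\log(1+j-i)/N}$, the sum is at most $Cx_j$. Since $d\ge3$,
$$x_j\le C\Big(N^{-1/d}+\sqrt{\log(2+|t-s|)/N}\Big).$$
A last application of Theorem 2 bounds $W(\phi_t\mu_0^N,\phi_t\mu_0)$ and completes the proof. ∎

## 8. Lower bounds

*Proof of Theorem 3(a).* Take $f=\min\{1,\operatorname{dist}(\cdot,\operatorname{supp}\nu)\}$. Then $\|f\|_2\le1$, $\nu(f)=0$, and $\gamma(f)\ge\delta(1-CN\delta^d)$ for $\delta\le1$. Choose $\delta=cN^{-1/d}$. ∎

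*Proof of Theorem 3(b).* Let $G=\{\sup_{t\le1}W(\mu^N_t,\gamma)\le x\}$. By the Markov property, it suffices to prove $\mathbb P(G^c)\ge\frac14e^{-CNx^2}$ for every initial state.

Fix a nonconstant Lipschitz function $f$ with $|f|\le1/4$. Then $\int\Delta f\,d\pi_\gamma=0$. Also $\int(\Delta f)^2d\pi_\gamma>0$, since otherwise (K3) would give $f=\Pi f$.

For $i=1,2$, the symmetric kernel $|v-v_*|\int(\Delta f)^id\sigma$ has $\|\cdot\|_2$ norm at most $C\langle v_*\rangle$ as a function of $v$. So $\mu\mapsto\int(\Delta f)^id\pi_\mu$ is $W$-Lipschitz on $\mathcal S$. If $x_0$ is small, then on $G$,
$$|M_1(f)|\le C_1x,\qquad\int(\Delta f)^2d\pi_{\mu^N_t}\ge c_1>0\quad(t\le1).$$

For $0\le\theta\le1$, the exponential martingale
$$\mathcal E_\theta=\exp\Big(N\theta M_1(f)-N\int_0^1\!\!\int\big(e^{\theta\Delta f}-1-\theta\Delta f\big)d\pi_{\mu^N_t}\,dt\Big)$$
has mean one. Take $\theta=K_1x$ with $K_1$ large, and decrease $x_0$ so that $\theta\le1/2$. On $G$,
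$$\mathcal E_\theta\le\exp\big(N(C_1\theta x-c_1\theta^2/4)\big)\le e^{-Nx^2}\le\tfrac12 .$$
Hence $\mathbb E[\mathcal E_\theta1_{G^c}]\ge1/2$. On the other hand, $\mathcal E_\theta^2\le\mathcal E_{2\theta}\,e^{8N\theta^2}$. The Cauchy–Schwarz inequality gives $\mathbb P(G^c)\ge\frac14e^{-8N\theta^2}$. ∎

*Proof of Theorem 3(c).* Let $R=N^{1/(k+d)}$ and $t=1/R$. Place one particle at each point of $\mathcal L=\mathbb Z^d\cap\{R\le|x|\le2R\}$. These particles have total momentum zero and total energy $O(R^{d+2})=o(N)$. Place the others at the vertices of a regular polygon centred at $0$, with radius chosen to make the total energy $N$. The radius is at most $2$ for large $N$. The resulting $\mu\in\mathcal S_N$ has $\Lambda_k(\mu)\le C$.

Duhamel's formula gives $\phi_t\mu=\mu^\circ+\mu^+$, where
$$\mu^\circ=\exp\Big(-\int_0^t\kappa_{\phi_u\mu}\,du\Big)\mu,\qquad0\le\mu^+(S)\le2\int_0^t\pi_{\phi_u\mu}(v'\in S)\,du .$$
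Since $2|v|\le\kappa_{\phi_u\mu}(v)\le2|v|+2$, the mass of $\mu^\circ$ at each $x\in\mathcal L$ lies in $[e^{-6}/N,\,e^{-2}/N]$.

Let $S$ be the union of the balls of radius $\delta<1/2$ around the points of $\mathcal L$. The first coordinate of $v'$ has density at most $C/|v-v_*|$ on an interval of length $|v-v_*|$. If $v'\in S$, this coordinate is within $\delta$ of an integer, and $\max(|v|,|v_*|)\ge R/2$. Hence
$$|v-v_*|\int1_{v'\in S}\,d\sigma\le C\delta\,(1+|v-v_*|)\,1_{\max(|v|,|v_*|)\ge R/2}.$$
With (K2), this gives $\mu^+(S)\le C\delta R^{-k}$.

Now let $\nu\in\mathcal S_N$. For $x\in\mathcal L$, define
$$f_x(v)=\begin{cases}(\delta-|v-x|)_+,&\text{if }\nu\text{ has an atom within }\delta/2\text{ of }x,\\-(\delta/2-|v-x|)_+,&\text{otherwise.}\end{cases}$$
In both cases $(\nu-\mu^\circ)(f_x)\ge c\delta/N$. The function $f=\sum_xf_x$ satisfies $\|R^2f\|_2\le C$. Since $|\mathcal L|/N\asymp R^{-k}$,
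$$(\nu-\phi_t\mu)(f)\ge(c\delta-C\delta^2)R^{-k}.$$
Taking $\delta$ small gives $W(\nu,\phi_t\mu)\ge cR^{2-k}$, as claimed. ∎

*Proof of Corollary 4.* (i) Every $\mu_0^N\in\mathcal S_N$ has $\Lambda_3(\mu_0^N)\le C\sqrt N$. Apply Theorem 1 with $k=3$ to compare $\mu_t^N$ with $\phi_t\mu_0^N$. Then use (K1) to compare $\phi_t\mu_0^N$ with $\phi_t\mu_0$. For $s\ge C\log N$, this and $W\le4$ give the upper bound.

For $t\ge C\log N$, (K1) and Theorem 3(a) give
$$W(\mu^N_t,\phi_t\mu_0)\ge\tfrac12W(\mu^N_t,\gamma)\ge cN^{-1/d}.$$
Put $x=\min\{x_0,\sqrt{\log(2+T)/(CN)}\}$, with $C$ from Theorem 3(b). If $T\ge1$ and $x\ge N^{-1/2}$, then $\sup_{[s,s+T]}W(\mu_t^N,\gamma)>x$ with probability at least $1-e^{-1/16}$. Otherwise $x\le CN^{-1/2}$, and the preceding bound is enough.

(ii) The lower bound on $\tau_\epsilon$ follows from Theorem 1 with $s=0$. For the upper bound, use (K1) to fix $s$ such that $W(\phi_t\mu_0,\gamma)\le\epsilon$ for all $t\ge s$. Then apply Theorem 3(b) with $x=2\epsilon$. ∎
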